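\documentclass[aps,pre,onecolumn,amsfonts]{revtex4}
\usepackage{bm}
\usepackage{amsmath,amssymb}
\def\bK{{\bm K}}
\def\bZ{{\bm Z}}
\def\bG{{\bm G}}
\def\bH{{\bm H}}
\def\bS{{\bm S}}
\def\bW{{\bm W}}
\def\bu{{\bm u}}
\def\bg{{\boldsymbol\gamma}}
\def\C{\mathbb{C}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Tr{\operatorname{Tr}}
\begin{document}

\title{Attainable Generating Functions of Heat Transfer in Harmonic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Saito-Dhar formula expresses the cumulant generating function of heat
transfer through a classical harmonic network in terms of its transmission
matrix. We determine exactly which functions this formula can produce when
the total friction rates of the two baths are given. For every network the
generating function has a second representation, a square root which extends
the known result for one Brownian particle. Conversely, every function with
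both representations is a limit of generating functions of networks with the
given rates, and one contact per bath is enough. From this we obtain, in
closed form, the optimal upper and lower bounds on the whole generating
function at given conductance. They give the exact range of the current noise
and sharpen the thermodynamic uncertainty relation.
\end{abstract}

\maketitle

\section{Introduction}

The current through a system held between two reservoirs fluctuates, and much
of nonequilibrium statistical physics concerns the restrictions on these
fluctuations. The Gallavotti-Cohen symmetry \cite{gc} and the thermodynamic
uncertainty relation (TUR) \cite{tur} are the best known examples. Both are
necessary conditions on the cumulant generating function (CGF) of the current.
It is much harder to find conditions that are also sufficient, so that
everything they allow is produced by some system of a given class.

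Harmonic networks are a natural class in which to attempt this. The CGF of one
Brownian particle between two baths is an explicit square root
\cite{db,visco}. Saito and Dhar \cite{SD} expressed the CGF of an arbitrary
network as a frequency integral over its transmission matrix. Chains were
analyzed further in \cite{KSD,FI}, and quantum networks in \cite{ALW}.
Jak\v{s}i\'c, Pillet and Shirikyan \cite{JPS} and Damak, Hammami and Pillet
\cite{DHP} gave a rigorous theory for any number of baths, in which the CGF is
a sum over the eigenvalues of a finite matrix. These works compute the CGF of
a given network. Several inequalities valid for all networks are also known,
among them the TUR \cite{saryal} and bounds on skewness and kurtosis
\cite{ptas}. The strength of the contacts enters through the Bode-Fano sum
rule of circuit theory \cite{fano}. Yao \cite{yao} recently used this rule to
bound the noise of fermionic networks, and showed that Chebyshev chains come
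close to the bound. These inequalities do not decide whether a given function
is the CGF of some network.

In this paper we answer that question. Let $Q$ be the heat drawn from the left
bath in time $\tau$, and define the CGF by
$\langle e^{\lambda Q}\rangle\sim e^{\tau\mu(\lambda)}$. We fix the
temperatures $T_L,T_R$ and the total friction rates $g_L,g_R$. The size, the
force matrix and the number of contacts are left free. We show that the
Saito-Dhar integral can always be rewritten in the square-root form
(\ref{sqrt}) below. We then prove the converse: the functions having both
forms are precisely the limits of CGFs of networks. Every non-strict
inequality among cumulants that holds for all networks is therefore a
consequence of the two forms. As an application we find the smallest and the
largest CGF compatible with a given mean current.

\section{Harmonic Networks and Transmission}

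We use the model of \cite{SD}. The $N$ displacements $X$ obey
\begin{equation}
{\bm M}\ddot X=-\bK X-(\bg_L+\bg_R)\dot X+\eta_L+\eta_R ,
\end{equation}
where ${\bm M}={\rm diag}(m_i)$, and the force matrix $\bK$ is real, symmetric
and positive definite. The diagonal matrices $\bg_L,\bg_R$ have positive
entries $\gamma_\ell,\gamma_r$ on disjoint sets of $N_L$ and $N_R$ sites and
vanish elsewhere. The noises are independent, Gaussian and white, with
strengths $2T_L\bg_L$ and $2T_R\bg_R$. Normal modes that vanish on all
contacts carry no heat and are discarded. The total friction rates are
\begin{equation}
g_L=\sum_\ell\frac{\gamma_\ell}{m_\ell},\qquad
g_R=\sum_r\frac{\gamma_r}{m_r},\qquad g=g_L+g_R .
\end{equation}
Rescaling $X$, we take ${\bm M}=\bm 1$, so that $g_{L,R}=\Tr\bg_{L,R}$.

Put $\bg=\bg_L+\bg_R$, $\bZ(\omega)=\bK-\omega^2-i\omega\bg$ and
$\bG^\pm=\bZ(\pm\omega)^{-1}$. We write the transmission matrix in the
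Hermitian form
${\cal T}(\omega)=4\omega^2\bg_L^{1/2}\bG^-\bg_R\bG^+\bg_L^{1/2}\ge0$.
The identity $\bG^+-\bG^-=2i\omega\bG^-\bg\bG^+$ gives
$\bm 1-{\cal T}={\bm r}^\dagger{\bm r}$ with
${\bm r}=\bm 1+2i\omega\bg_L^{1/2}\bG^+\bg_L^{1/2}$. Hence the eigenvalues
$t_j(\omega)$ of ${\cal T}$ lie in $[0,1]$. They are even in $\omega$ and
$O(\omega^{-2})$ at infinity. With $\Delta\beta=1/T_R-1/T_L$, the result of
\cite{SD} is
\begin{equation}
\mu(\lambda)=\Phi(s),\qquad s=T_LT_R\lambda(\lambda+\Delta\beta),\qquad
\Phi(s)=-\frac1{2\pi}\int_0^\infty d\omega\,\Tr\log[\bm 1-s{\cal T}(\omega)] .
\label{sd}
\end{equation}
In the steady state the frequency integral gives the large-$\tau$ limit for
$\lambda$ in a neighborhood of zero, and boundary terms can make the limit
infinite further out \cite{JPS,DHP}. Throughout, ``CGF'' means the function
(\ref{sd}), which generates all the cumulants. The range $s\le1$ corresponds
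to $-1/T_R\le\lambda\le1/T_L$.

Let $\rho$ be the distribution of the nonzero $t_j(\omega)$ under
$d\omega/2\pi$. Then
\begin{equation}
\Phi(s)=-\int_{(0,1]}\log(1-st)\,d\rho(t),\qquad \rho\ge0,\qquad
\kappa\equiv\Phi'(0)=\int t\,d\rho<\infty ,
\tag{I}
\end{equation}
where $\kappa$ is the heat conductance. Write $\C_a=\C\setminus[a,\infty)$.
A function of the form (I) is analytic in $\C_1$. If $\rho\ne0$, both $\Phi$
and $\Phi'$ have positive imaginary part in the upper half-plane.

Let ${\cal A}$ be the closure of the set of functions $\Phi$ of all networks
with rates $g_L,g_R$, under locally uniform convergence in $\C_1$. Our aim is
to describe ${\cal A}$.

\section{Square-Root Form of the Generating Function}

For a polynomial $p$ with zeros $z_j$, let $Y[p]=\sum_j|\im z_j|$. Suppose
that $p,p_0$ are monic of the same degree and $p/p_0=1+O(x^{-2})$. Since
$\int_{-\Lambda}^{\Lambda}\log|1-z/x|\,dx\to\pi|\im z|$ as $\Lambda\to\infty$,
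\begin{equation}
\int_{-\infty}^{\infty}\log|p(x)/p_0(x)|\,dx=\pi\,(Y[p]-Y[p_0]).
\label{jensen}
\end{equation}
We apply this, for arbitrary complex $s$, to the monic polynomial of degree
$4N$
\begin{equation}
P_s(\omega)=\det\begin{pmatrix}\bZ(\omega)&2\omega\bg_L\\
2s\omega\bg_R&\bZ(-\omega)\end{pmatrix}
=\det\bZ(\omega)\det\bZ(-\omega)\det[\bm 1-s{\cal T}(\omega)] .
\label{P}
\end{equation}
The second equality is the Schur complement formula, and it shows that $P_s$
is even.

If $\bZ(\omega)X=0$ with $|X|=1$, then
$\omega^2+i\omega X^\dagger\bg X-X^\dagger\bK X=0$, so $\im\omega\le0$. The two
leading coefficients of $\det\bZ$ show that its zeros add up to $-ig$. Thus
$Y[P_0]=2g$, and (\ref{jensen}) gives
\begin{equation}
\re\Phi(s)=\tfrac14\,(Y[P_0]-Y[P_s])=\tfrac12g-\tfrac14Y[P_s].
\label{roots}
\end{equation}
For real $\lambda$ this is the eigenvalue formula of \cite{JPS,DHP}. We need
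it for complex $s$, where it implies
\begin{equation}
\re\Phi(s)\le g/2\qquad\text{for all }s\in\C_1 .
\tag{II}
\end{equation}

At $s=1$ the matrix in (\ref{P}) is
\[
(\bK-\omega^2)\otimes\bm 1
+\omega\bg_L\otimes\begin{pmatrix}-i&2\\0&i\end{pmatrix}
+\omega\bg_R\otimes\begin{pmatrix}-i&0\\2&i\end{pmatrix}.
\]
The two traceless $2\times2$ matrices share the eigenvector $(1,i)^T$, with
eigenvalues $i$ and $-i$. Making them triangular together, we find
$P_1=\prod_\pm\det[\bK-\omega^2\pm i\omega(\bg_L-\bg_R)]$. The zeros of the two
factors add up to $\pm i(g_L-g_R)$. Hence $Y[P_1]\ge2|g_L-g_R|$, and
\begin{equation}
\Phi(1)\equiv\lim_{s\uparrow1}\Phi(s)\le\min(g_L,g_R).
\tag{III}
\end{equation}
This is the Bode-Fano rule \cite{fano,yao}. Condition (II) does not follow
from (I) and (III). For example, a narrow flat band, $\rho=b\,\delta_{t_0}$
with $t_0<1$ and $b$ small, satisfies both. It violates (II), because
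$\re\Phi\to+\infty$ as $s\to1/t_0$.

Now let $\Phi$ be any function satisfying (I)--(III), and put
\begin{equation}
\Psi=g/2-\Phi,\qquad F=g^2/4-\Psi^2=\Phi\,(g-\Phi).
\end{equation}
By (II) and the maximum principle, $\re\Psi>0$. By (I), $\im\Psi\le0$ in the
upper half-plane, so $\im F\ge0$ there. Also $F$ is real on $(-\infty,1)$ and
$F(0)=0$. The Nevanlinna representation of such a function is
$F(s)=s\int_{[0,1]}d\sigma(t)/(1-st)$ with a finite measure $\sigma\ge0$.
Since $\Phi(1)\le g/2$, condition (III) is equivalent to $F(1)\le g_Lg_R$.
Solving for $\Phi$, we obtain
\begin{equation}
\Phi(s)=\frac12\left[g-\sqrt{g^2-4s\int_{[0,1]}\frac{d\sigma(t)}{1-st}}\;\right],
\qquad \sigma\ge0,\qquad \int_{[0,1]}\frac{d\sigma(t)}{1-t}\le g_Lg_R .
\label{sqrt}
\end{equation}
Conversely, the radicand in (\ref{sqrt}) avoids $(-\infty,0]$ for $s\in\C_1$,
so (\ref{sqrt}) implies (II) and (III).

The total mass of $\sigma$ is $F'(0)=g\kappa$, and so
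$\kappa\le\kappa_{\max}\equiv g_Lg_R/g$. Equality forces
$\sigma=g_Lg_R\,\delta_0$, and then (\ref{sqrt}) is the one-particle result of
\cite{db,visco}.

These properties survive limits. For (II) and (III) this is clear. If
$\Phi_n\to\Phi$, the measures $t\,d\rho_n$ have mass at most $\kappa_{\max}$.
A weak limit point $\bar\rho$ on $[0,1]$ gives
$\Phi'(s)=\int d\bar\rho/(1-st)$. An atom of $\bar\rho$ at $t=0$ would make
$\Psi(-x)$ grow linearly as $x\to\infty$. But (\ref{sqrt}) gives
$\Psi_n(-x)^2\le g^2/4+g_Lg_Rx$ for all $n$. Hence there is no such atom, and
(I)--(III) hold throughout ${\cal A}$.

Finally, the functions $\Psi$ have positive real part and $\Psi(0)=g/2$, so
they form a normal family. By Vitali's theorem, convergence in ${\cal A}$ is
equivalent to pointwise convergence on a real interval, and also to
convergence of every cumulant.

\section{Networks with a Prescribed Generating Function}

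We now take any $\Phi$ satisfying (I)--(III) and build networks that
approximate it. Two uncoupled oscillators give $\Phi=0$, so let $\rho\ne0$.
Since ${\cal A}$ is closed, it suffices to treat $\Phi(s/a)$ for each $a>1$.
We may therefore assume that $\rho$ is supported in $(0,1/a]$, that
$\re\Psi>0$ on $\C_a$, and that (III) is strict:
\begin{equation}
\Psi(1)>|g_L-g_R|/2 .
\label{strict}
\end{equation}

The construction borrows three tools. Step 2 uses the comb maps of spectral
theory \cite{comb}. Step 3 builds a Riemann surface with a prescribed counting
function, an idea used for bounded analytic functions by Sundberg and Bishop
\cite{SB}. Step 4 is the classical synthesis of lossless two-ports
\cite{belevitch}.

\emph{Step 1: $\Psi$ is a conformal map.}
In the upper half-plane a difference quotient of $\Phi$ is an average of
$\Phi'$ along a segment, so it has positive imaginary part. Moreover $\im\Phi$
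has the sign of $\im s$, and $\Phi$ increases strictly on $(-\infty,a)$. Hence
$\Psi$ is one-to-one on $\C_a$. Its image ${\cal D}$ lies in the right
half-plane and is symmetric about the real axis.

We claim that ${\cal D}+\xi\subset{\cal D}$ for all $\xi\ge0$. For real points
this holds because $\Psi(-\infty)=\infty$. For the others we use a flow of the
Berkson-Porta type \cite{BP}. The function $v=-1/\Phi'$ maps the upper
half-plane into itself. Along $ds/d\xi=v(s)$ the height $y=\im s$ increases
and $d\Psi/d\xi=1$. The Schwarz-Pick inequality gives
\[
\Big|\frac{d\log v}{d\xi}\Big|=|v'(s)|\le\frac{\im v}{y}=\frac{d\log y}{d\xi}.
\]
Thus $|ds/d\xi|\le{\rm const}\cdot y\le{\rm const}\cdot|s|$, and the flow
exists for all $\xi\ge0$. This proves the claim.

\emph{Step 2: approximation by finite combs.}
Choose a dense sequence in the complement of ${\cal D}$ in the open right
half-plane. Join its first $n$ points, and their complex conjugates, to the
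imaginary axis by horizontal segments. Let ${\cal D}_n$ be the half-plane with
these segments removed; nothing is removed if the complement is empty. By the
claim, ${\cal D}_n\supset{\cal D}$. The ${\cal D}_n$ decrease, and the interior
of their intersection is ${\cal D}$.

Let $\Psi_n:\C_a\to{\cal D}_n$ be conformal, with $\Psi_n(0)=g/2$ and
$\Psi_n'(0)<0$. Carath\'eodory's kernel theorem \cite{pomm} gives
$\Psi_n\to\Psi$ locally uniformly. In particular $\Psi_n$ satisfies
(\ref{strict}) for large $n$. We fix such an $n$ and put $U=\re\Psi_n$.

By symmetry, $\Psi_n$ is real and decreasing on $(-\infty,a)$ and sends
$\infty$ to $\infty$. Since ${\cal D}_n$ is a polygon, $\Psi_n$ extends
continuously to both banks of the cut, where it takes conjugate values. So $U$
is continuous on $\C$. Its zero set $E\subset[a,\infty)$ is the preimage of the
imaginary axis. It is a finite union of nondegenerate closed intervals, the
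last of them unbounded. On the rest of the cut $\im\Psi_n$ is locally
constant, so by reflection $U$ is harmonic on all of $\C\setminus E$.
Reflection near infinity shows that $\Psi_n$ is an odd function of $\sqrt{-s}$
with a simple pole. Therefore
\begin{equation}
U(w)=\alpha\re\sqrt{-w}+o(1)\qquad(w\to\infty),\qquad\alpha>0 .
\label{Uinf}
\end{equation}

\emph{Step 3: a rational transmission function.}
Let $a_0=\min E>1$, and call a copy of $\C_{a_0}$ a sheet. Start from one root
sheet. Attach a new sheet along each bank of each bounded gap of $E$, upper
bank to lower bank, and repeat this on all free banks of gaps. The resulting
tree of sheets is the universal covering surface ${\cal X}$ of $\C\setminus E$.
We denote its projection by $\Pi$.

Let ${\cal X}_m$ be the part formed by the $d$ sheets within $m$ steps of the
root. Together with its border it is a closed disk, being a finite tree of
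disks joined along disjoint arcs. Local coordinates on the border are $w$ at
ordinary points, $\sqrt{w-w_0}$ at the tip $w_0$ of a slit, and $1/\sqrt{-w}$
at the infinity of each sheet. Map ${\cal X}_m$ conformally onto the upper
half-plane by $z_m$, sending the infinity of the root to $\infty$. After a real
affine change, $z_m=i\alpha\sqrt{-w}+o(1)$ there.

The function $R=\Pi\circ z_m^{-1}$ takes values in $[a_0,\infty]$ on the real
axis. By reflection it is a real rational function. Each sheet contributes one
double pole on $\mathbb R\cup\{\infty\}$, and there are no other poles. Hence
\begin{equation}
R(x)=D(x)/C(x)^2\ \ge\ a_0>1\qquad(x\in\mathbb R),
\end{equation}
with coprime real polynomials, $D$ monic of degree $2d$ and $C$ of degree
$d-1$. Define the counting function
\begin{equation}
{\cal N}_m(w)=\sum_{R(z)=w,\ \im z>0}\im z=\sum_{\Pi(p)=w}y_m(p),
\end{equation}
where $y_m=\im z_m$ on ${\cal X}_m$ and $y_m=0$ on the rest of ${\cal X}$.

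We show that ${\cal N}_m\to U$ by three uses of the maximum principle.
\begin{itemize}
\item The function $y_m$ is subharmonic on ${\cal X}$, so ${\cal N}_m$ is
subharmonic on $\C\setminus E$. The difference ${\cal N}_m-U$ tends to zero at
$E$. It also tends to zero at infinity, where only the root sheet contributes.
Hence ${\cal N}_m\le U$.
\item The difference $y_{m+1}-y_m$ is harmonic on ${\cal X}_m$, nonnegative on
its border, and tends to zero at the infinity of the root. Hence $y_m$
increases with $m$. Since $y_m\le U\circ\Pi$, Harnack's theorem shows that its
limit $y_\infty$ is harmonic on ${\cal X}$.
\item Locally, ${\cal N}_\infty=\lim{\cal N}_m$ is the sum of the branches of
$y_\infty$. It is bounded by $U$, so it is harmonic on $\C\setminus E$. We have
$0\le U-{\cal N}_\infty\le U-{\cal N}_0$, and the right side tends to zero at
$E$ and at infinity. Hence ${\cal N}_\infty=U$.
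\end{itemize}
For real $s\le1$ we have $Y[D-sC^2]=2{\cal N}_m(s)$. So (\ref{jensen}) yields
\begin{equation}
\phi_m(s)\equiv-\frac1{2\pi}\int_{-\infty}^{\infty}
\log\Big[1-\frac{s}{R(x)}\Big]dx={\cal N}_m(0)-{\cal N}_m(s)
\ \longrightarrow\ \frac g2-\Psi_n(s)\qquad(m\to\infty).
\label{phim}
\end{equation}

\emph{Step 4: a set of modes with transmission $1/R$.}
For a polynomial $A$, let $A^*$ have the conjugate coefficients. Both $D$ and
$D-C^2$ are positive on the real axis. Write $D=AA^*$ and $D-C^2=BB^*$ with
$A,B$ monic, the zeros of $A$ below the real axis and those of $B$ above it.
Set
\begin{equation}
\bS=\frac1A\begin{pmatrix}B&-iC\\-iC&B^*\end{pmatrix},\qquad
\bW=2i(\bS-\bm 1)(\bS+\bm 1)^{-1}.
\end{equation}
The matrix $\bS$ is symmetric, unitary for real $x$, analytic in the upper
half-plane, and equal to $\bm 1$ at infinity. It is therefore a contraction in
that half-plane. It follows that $\bW$ is rational, real symmetric on the real
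axis, and zero at infinity, with $(\bW-\bW^\dagger)/2i\le0$ for $\im x>0$.

Such a matrix has only simple real poles, with real positive semidefinite
residues. Splitting the residues into terms of rank one gives
$\bW=\bu^T(x-\bH)^{-1}\bu$. Here $\bH$ is real and diagonal, and
$\bu=(u_L,u_R)$ has two real columns. Solving for $\bS$, we get
\begin{equation}
\bS=\bm 1-i\bu^T\big(x-\bH+\tfrac i2\bu\bu^T\big)^{-1}\bu,\qquad
|S_{12}|^2=1/R(x).
\end{equation}
Comparing the $1/x$ terms of $S_{11}=B/A$ and $S_{22}=B^*/A$ gives
\begin{equation}
|u_L|^2={\cal N}_m(0)+{\cal N}_m(1),\qquad
|u_R|^2={\cal N}_m(0)-{\cal N}_m(1).
\label{rates}
\end{equation}

Exchanging $u_L$ and $u_R$, or reversing the sign of one of them, leaves
$|S_{12}|^2$ unchanged. The scaling $(\bH,\bu)\to(b\bH,\sqrt b\,\bu)$ multiplies
$\phi_m$ and both quantities (\ref{rates}) by $b$.

\emph{Step 5: the network.}
Let $c=g/[2{\cal N}_m(0)]$, which tends to $1$ as $m\to\infty$. Since $\Psi_n$
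satisfies (\ref{strict}), for large $m$ there is a $\theta\in(0,1)$ with
$(2\theta-1)\,c\,{\cal N}_m(1)=(g_L-g_R)/2$. Take four copies of the modes,
with couplings
\[
(u_L,u_R),\qquad(u_L,-u_R),\qquad(u_R,u_L),\qquad(u_R,-u_L).
\]
Scale the first two by $b=c\theta/2$ and the last two by $b=c(1-\theta)/2$, and
call the results $(\bH_k,u_{L,k},u_{R,k})$, $k=1,\dots,4$. The vectors
$f_L=\oplus_ku_{L,k}$ and $f_R=\oplus_ku_{R,k}$ are orthogonal. By
(\ref{rates}), $|f_L|^2=g_L$ and $|f_R|^2=g_R$. Define
\begin{equation}
\bK=\bigoplus_{k=1}^4(\Omega_k^2+2\Omega_k\bH_k),\qquad\Omega_k=k\Omega,\qquad
\bg_L=f_Lf_L^T,\qquad\bg_R=f_Rf_R^T .
\label{network}
\end{equation}
For large $\Omega$ we have $\bK>0$. Choose the first two coordinate axes along
$f_L$ and $f_R$. Then (\ref{network}) is a network with $N_L=N_R=1$ and rates
exactly $g_L,g_R$.

To find its CGF, put $\omega=\Omega_k+x$ in the matrix of (\ref{P}) and divide
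by $2\Omega_k$. For bounded $x$, the blocks linking different copies are
$O(1)$, and the block of the three other copies has inverse $O(1/\Omega)$. The
determinant of the Schur complement on copy $k$ therefore tends to
\[
p_{k,s}(x)=\det\begin{pmatrix}
\bH_k-x-\frac i2\bu_k\bu_k^T&u_{L,k}u_{L,k}^T\\
s\,u_{R,k}u_{R,k}^T&\bH_k-x+\frac i2\bu_k\bu_k^T\end{pmatrix}.
\]
On the real axis, $p_{k,s}/p_{k,0}=1-s|S_{12}|^2$, with $\bS$ taken for copy
$k$.

By Hurwitz's theorem, each zero $x_j$ of $p_{k,s}$ gives a zero
$\Omega_k+x_j+o(1)$ of $P_s$. These $2N$ zeros and their negatives exhaust the
zeros of $P_s$. Hence $Y[P_s]\to2\sum_kY[p_{k,s}]$ as $\Omega\to\infty$. By
(\ref{roots}) and (\ref{jensen}), the CGF of the network tends to
\[
\tfrac12\sum_k\,(Y[p_{k,0}]-Y[p_{k,s}])=c\,\phi_m(s),\qquad s\le1 .
\]
Thus $c\phi_m\in{\cal A}$. Letting $m\to\infty$ in (\ref{phim}) and then
$n\to\infty$ gives $\Phi\in{\cal A}$.

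Together with the previous section, this proves our main result:
\begin{equation}
\boxed{\ \Phi\in{\cal A}\iff\Phi\text{ satisfies (I), (II) and (III)}
\iff\Phi\text{ has both forms (I) and (\ref{sqrt}).}\ }
\label{main}
\end{equation}
Moreover, networks with $N_L=N_R=1$ are dense in ${\cal A}$.

\section{Optimal Bounds at Given Conductance}

Fix $0<\kappa<\kappa_{\max}$. We have $s/(1-st)\ge s$ for $s<1$, and $\sigma$
has mass $g\kappa$. Hence (\ref{sqrt}) gives $\Phi\ge\Phi_-$, where
\begin{equation}
\Phi_-(s)=\tfrac12\Big[g-\sqrt{g^2-4g\kappa s}\,\Big].
\label{lower}
\end{equation}
This function has the form (\ref{sqrt}) with $\sigma=g\kappa\,\delta_0$. By
(\ref{jensen}) it also has the form (I), where $\rho$ is the distribution of
$g\kappa/(x^2+g^2/4)\le1$ under $dx/2\pi$ on the real line. So
$\Phi_-\in{\cal A}$.

For the upper bound, define $\nu>0$ by
\begin{equation}
1/\kappa=\nu\,(\coth\nu g_L+\coth\nu g_R).
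\label{nu}
\end{equation}
The right side increases from $1/\kappa_{\max}$ to $\infty$, so $\nu$ exists
and is unique. Let
\begin{equation}
\Phi_+(s)=\frac g2-\frac1{2\nu}\operatorname{arccosh}
\big[\cosh\nu g-2s\sinh\nu g_L\sinh\nu g_R\big].
\label{upper}
\end{equation}
Then $\Phi_+(0)=0$, $\Phi_+'(0)=\kappa$ and $\Phi_+(1)=\min(g_L,g_R)$.

The bracket in (\ref{upper}) lies in $[-1,1]$ on an interval $[s_1,s_2]$ with
$s_1\ge1$. The logarithmic potential of the arcsine law gives
\[
\Phi_+(s)=-\frac1{2\pi\nu}\int_{s_1}^{s_2}
\frac{\log(1-s/x)\,dx}{\sqrt{(x-s_1)(s_2-x)}} ,
\]
which is the form (I). It describes an equal-ripple (Chebyshev) filter of very
high order. The real part of the arccosh is nonnegative, so (II) holds as well
and $\Phi_+\in{\cal A}$. On the upper bank of the cut,
\begin{equation}
\im\Phi_+=0\ \text{ on }[1,s_1],\qquad
\re\Phi_+=g/2\ \text{ on }[s_1,s_2],\qquad
\im\Phi_+=\frac{\pi}{2\nu}\ \text{ on }[s_2,\infty).
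\label{bank}
\end{equation}

Now let $\Phi$ belong to a finite network of conductance $\kappa$. It extends
continuously to the closed upper half-plane. For $\re\Phi$ this follows from
(\ref{roots}). For $\im\Phi$ it follows by dominated convergence, because
$|\arg(1-st_j)|\le\pi\min(1,|s|t_j)$ and $st_j(\omega)=1$ only at zeros of
$P_s$. The same estimate gives $\im\Phi=O(|s|^{1/2})$, since
$t_j=O(\omega^{-2})$. Likewise $\re\Phi=O(|s|^{1/2})$, by (II) and
$\log|1-st_j|\le\log(1+|s|t_j)$.

On the upper bank, $\im\Phi(x)=\pi\rho((1/x,1])$ is nondecreasing. It is
unbounded because $\Tr{\cal T}$ is a nonzero rational function. Put
$\delta=\Phi-\Phi_+$. By (\ref{bank}) and (II), there is a finite $s_3\ge s_2$
such that
\[
\im\delta\ge0\ \text{ on }(1,s_1)\cup(s_3,\infty),\qquad
\re\delta\le0\ \text{ on }(s_1,s_2),\qquad
\im\delta\le0\ \text{ on }(s_2,s_3).
\]
Let $\chi(s)=\sqrt{(s_1-s)(s_2-s)}$, taken positive for $s<s_1$. On the upper
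bank, $\chi=-i|\chi|$ on $(s_1,s_2)$ and $\chi=-|\chi|$ beyond $s_2$. Hence
\begin{equation}
f(s)=\frac{\delta(s)\,\chi(s)\,(s_3-s)}{s^2\,(s-1)}
\end{equation}
has $\im f\ge0$ on $(1,\infty)$. It is real on $(-\infty,1)$, and regular at
$s=0$ because $\delta(0)=\delta'(0)=0$. At infinity $f=O(|s|^{-1/2})$.

Near $s=1$ we have $f=f_0/(s-1)+o(|s-1|^{-1})$, with $f_0\le0$ by (III). So
$\im f\ge-o(|s-1|^{-1})$ there, and the Phragm\'en-Lindel\"of principle gives
$\im f\ge0$ in the upper half-plane. Consequently $f$ is nondecreasing on
$(-\infty,1)$. As $f(-\infty)=0$, we get $f\ge0$ on this interval, that is,
$\delta\le0$.

Since $\Phi_\pm$ depend continuously on $\kappa$, the conclusion extends to
limits of networks. Every $\Phi\in{\cal A}$ with conductance $\kappa$ therefore
satisfies
\begin{equation}
\boxed{\ \Phi_-(s)\ \le\ \mu(\lambda)\ \le\ \Phi_+(s),\qquad
-1/T_R\le\lambda\le1/T_L\ }
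\label{envelope}
\end{equation}
Both $\Phi_\pm$ lie in ${\cal A}$ and have conductance $\kappa$, so neither
bound can be improved at any $\lambda$.

\section{Discussion}

Equation (\ref{main}) turns the Saito-Dhar formula into a necessary and
sufficient description of the heat statistics of harmonic networks. Only the
two total friction rates matter. Spreading the friction over many contacts
gives nothing that two contacts cannot approximate.

Let $T_L\ne T_R$. The mean current is $J=\kappa(T_L-T_R)$, and the entropy
production rate is $\Sigma=J\Delta\beta$. The noise is
$\langle Q^2\rangle_c/\tau=2\kappa T_LT_R+\Phi''(0)(T_L-T_R)^2$. We have
$\Phi_-''(0)=2\kappa^2/g$ and $\Phi_+''(0)=2\nu\kappa^2\coth\nu g$. Expanding
(\ref{envelope}) to second order gives
\begin{equation}
\frac2\Sigma+\frac2g\ \le\ \frac{\langle Q^2\rangle_c}{\tau J^2}\ \le\
\frac2\Sigma+2\nu\coth\nu g .
\label{noise}
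\end{equation}
Conditions (I)--(III) are convex, so every value in this interval occurs in
${\cal A}$. The TUR for harmonic networks \cite{saryal} is the left inequality
without the term $2/g$. This term is a floor on the relative noise that no
amount of dissipation removes. Similarly, $\Phi_-\ge\kappa s$ improves the
quadratic bound on the CGF associated with the TUR. The Legendre transform
preserves order, so (\ref{envelope}) also bounds the large deviation function
on both sides, wherever that function is given by the transform of (\ref{sd})
over $s\le1$.

The results carry over to free fermions. Take a Hermitian one-particle
Hamiltonian $\bH$ and wide-band contacts $\bg_{L,R}$ with traces $g_{L,R}$. At
full bias the charge CGF is $-\Phi(1-e^\lambda)$, with the transmission
integrated over all energies $x$ \cite{LL}. The proofs of (II) and (III) apply
with $\bZ(\pm\omega)$ replaced by $\bH-x\mp i\bg/2$ and $2\omega$ by $1$.
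Step 5 applies with $\oplus_k(\bH_k+\Omega_k)$ in place of $\bK$. Hence
${\cal A}$ is the same set. The Fano factor $F_0=1-\Phi''(0)/\kappa$ at current
$\kappa$ then obeys the optimal bounds
\begin{equation}
\frac{\sinh^2\nu g_L+\sinh^2\nu g_R}{\sinh^2\nu g}\ \le\ F_0\ \le\
1-\frac{2\kappa}{g}.
\end{equation}
From (III) alone, Yao \cite{yao} obtained
$\kappa\log(1/F_0)/(1-F_0)\le\min(g_L,g_R)$. For $g_L=g_R\gg\kappa$ this
allows $F_0\simeq e^{-g_L/\kappa}$, whereas the true infimum is
$F_0\simeq2e^{-g_L/\kappa}$.

The converse part of (\ref{main}) is a statement about limits. The number of
oscillators and their frequencies grow with the accuracy required, and we have
not estimated how fast. As in \cite{SD}, $\bK$ is a general force matrix with
no restriction on its range. It remains open which part of ${\cal A}$ is
reached by nearest-neighbor chains, and what replaces (II) and (III) for baths
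with memory.

\begin{thebibliography}{99}
\bibitem{gc} G. Gallavotti and E. G. D. Cohen, Phys. Rev. Lett. {\bf 74}, 2694
(1995).
\bibitem{tur} A. C. Barato and U. Seifert, Phys. Rev. Lett. {\bf 114}, 158101
(2015); T. R. Gingrich, J. M. Horowitz, N. Perunov and J. L. England, Phys.
Rev. Lett. {\bf 116}, 120601 (2016).
\bibitem{db} B. Derrida and \'E. Brunet, in {\it Einstein aujourd'hui}
(EDP Sciences, Les Ulis, 2005).
\bibitem{visco} P. Visco, J. Stat. Mech. (2006) P06006.
\bibitem{SD} K. Saito and A. Dhar, Phys. Rev. E {\bf 83}, 041121 (2011);
arXiv:1012.0622.
\bibitem{KSD} A. Kundu, S. Sabhapandit and A. Dhar, J. Stat. Mech. (2011)
P03007.
\bibitem{FI} H. C. Fogedby and A. Imparato, J. Stat. Mech. (2012) P04005.
\bibitem{ALW} B. K. Agarwalla, B. Li and J.-S. Wang, Phys. Rev. E {\bf 85},
051142 (2012).
\bibitem{JPS} V. Jak\v{s}i\'c, C.-A. Pillet and A. Shirikyan, J. Stat. Phys.
{\bf 166}, 926 (2017).
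\bibitem{DHP} M. Damak, M. Hammami and C.-A. Pillet, arXiv:1905.03536,
Sec.~3.1.
\bibitem{saryal} S. Saryal, H. M. Friedman, D. Segal and B. K. Agarwalla,
Phys. Rev. E {\bf 100}, 042101 (2019).
\bibitem{ptas} K. Ptaszy\'nski, arXiv:2204.08421.
\bibitem{fano} H. W. Bode, {\it Network Analysis and Feedback Amplifier Design}
(Van Nostrand, New York, 1945); R. M. Fano, J. Franklin Inst. {\bf 249}, 57
and 139 (1950).
\bibitem{yao} Z. Yao, {\it Optimal Scaling of Thermodynamic Uncertainty in
Fermion Chains}, arXiv:2611.41531.
\bibitem{comb} A. Eremenko and P. Yuditskii, {\it Comb functions},
arXiv:1109.1464.
\bibitem{SB} C. Sundberg, J. Amer. Math. Soc. {\bf 16}, 69 (2003);
C. J. Bishop, Pacific J. Math. {\bf 220}, 1 (2005).
\bibitem{belevitch} V. Belevitch, {\it Classical Network Theory} (Holden-Day,
San Francisco, 1968).
\bibitem{BP} E. Berkson and H. Porta, Michigan Math. J. {\bf 25}, 101 (1978).
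\bibitem{pomm} Ch. Pommerenke, {\it Boundary Behaviour of Conformal Maps}
(Springer, Berlin, 1992), Chaps.~1 and 2.
\bibitem{LL} L. S. Levitov and G. B. Lesovik, JETP Lett. {\bf 58}, 230 (1993).
\end{thebibliography}

\end{document}
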